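\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\La}{{\textstyle\bigwedge}}
\newcommand{\lie}[1]{\mathfrak{#1}}

\begin{document}

\title[Skew multiplicity-free modules]{A Short Proof of the Classification of Skew Multiplicity-free Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module for a complex reductive group is skew multiplicity-free (SMF) if its exterior algebra decomposes without multiplicities. Howe determined the irreducible SMF modules of simple groups, and Pecher determined all the other saturated indecomposable SMF modules of connected groups. We give a short proof of Pecher's classification. It needs no tables of counterexamples and does not depend on Howe's list.
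\end{abstract}

\maketitle

\section{Introduction}

Skew multiplicity-free (SMF) modules were introduced by Howe \cite{Ho}, who classified the irreducible ones for simple groups; see also Stembridge \cite{St1}. Many examples come from nilradicals of parabolic subalgebras, and a uniform account of the abelian ones was given recently in \cite{CNP}. Pecher \cite{Pe} extended the classification to all saturated modules of connected reductive groups. We know of no other proof of his result.

The hard part is to show that the list is complete. In \cite{Pe}, candidates are built as tensor products and direct sums of the modules on Howe's list. After some general reductions, a repeated constituent is exhibited for each unwanted candidate. This takes five tables with 65 entries, along with further branching calculations. Much of the computing was first done by machine.

We replace the tables by two elementary ways of producing a multiplicity. The first is to multiply highest weight vectors in the ring of functions on $\SL(W)$. It leads to the fact that, if $\CC^2\otimes W$ is an irreducible SMF module, then the group acting on $W$ is $\SL(W)$, $\SO(W)$ or $\Sp_4$. The second is the observation that the adjoint module of a simple group occurs in $\End(X)$ for every nontrivial module $X$. It severely restricts the way in which one simple factor can act on two summands. A case distinction remains for root systems of small rank, and all the calculations it needs are written out below.

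To show that the listed modules are SMF we use, as \cite{Pe} does, two classical dual pairs and the exceptional isomorphisms. Here too the argument gets shorter, because neither the explicit orthogonal correspondence nor modification rules are required.

The article is arranged as follows. Section~\ref{sec:prelim} fixes the notation and proves two lemmas on highest weight vectors. Section~\ref{sec:comm} collects what we need about commuting operators. The classification is stated in Section~\ref{sec:irr} for irreducible modules and in Section~\ref{sec:red} for reducible ones, and there we also verify that the listed modules are SMF. Completeness of the two lists is proved in Appendices~\ref{app:irr} and~\ref{app:red}.

\section{Preliminaries}\label{sec:prelim}

Let $K$ be a connected semisimple group over $\CC$, and let $V=V_1\oplus\dots\oplus V_l$ be a sum of irreducible $K$-modules. The associated \emph{saturated} representation is that of $(\CC^*)^l\times K$, where the $i$th copy of $\CC^*$ acts by scalars on $V_i$. We say that $V$ is \emph{SMF} if $\La V$ is multiplicity-free for this larger group. Equivalently, all the $K$-modules
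\begin{equation}\label{eq:graded}
\La^{r_1}V_1\otimes\dots\otimes\La^{r_l}V_l
\end{equation}
are multiplicity-free. We use the same definition when $K$ is allowed to have factors $\OG_n$.

Two representations are \emph{geometrically equivalent} if a linear isomorphism identifies the images of the two groups. We may therefore take $K$ to be a direct product of simple groups. The SMF property survives the omission of a summand. It also survives the replacement of $V_i$ by $V_i^*$, since $\La^rV_i^*\simeq\La^{\dim V_i-r}V_i$.

We write $\boxtimes$ for outer tensor products, $S_\lambda$ for Schur functors, and $S^q$ for the $\SL_2$-module $S^q\CC^2$. In lists, the name of a group stands for its standard module. We use the rules of Pieri and Clebsch--Gordan freely, as well as the skew Cauchy formula \cite[Theorem 4.1.1]{Ho}
\begin{equation}\label{eq:cauchy}
\La^k(U\boxtimes W)=\bigoplus_{|\lambda|=k}S_\lambda U\boxtimes S_{\lambda^t}W .
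\end{equation}

As in \cite{Pe}, the case of a simple group and an irreducible module is quoted from \cite[Theorem 4.7.1]{Ho}. None of our proofs uses it.

\begin{theorem}[Howe]\label{thm:howe}
Up to geometric equivalence, the nontrivial irreducible SMF modules of simple groups are the following:
\begin{itemize}
\item $\SL_n$, $S^2\SL_n$, $\La^2\SL_n$, $S^q\SL_2$ $(3\le q\le 6)$, $S^3\SL_3$ and $\La^3\SL_6$;
\item $\SO_n$ $(n\ge5)$ and the (half-)spin modules of $\Spin_n$ for $n=7,9,10,12$;
\item $\Sp_{2n}$ and the primitive part of $\La^3\Sp_6$;
\item the modules of $G_2$, $E_6$, $E_7$ of dimensions $7$, $27$, $56$.
\end{itemize}
\end{theorem}

Let $U$ be an irreducible $K$-module and $L\subseteq K$ a Levi subgroup. A \emph{piece} of $U$ is an irreducible $L$-submodule, regarded as a module for $[L,L]$. Its \emph{type} is the Dynkin type of $[L,L]$. A piece of a piece is again a piece. The next lemma goes back to Howe; the version of (a) with several summands appears in \cite{Pe}.

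\begin{lemma}\label{lem:levi}
\textup{(a)} Let $V$ be SMF and let $U_i$ be a piece of $V_i$ for each $i$, all for the same $L$. Then $U_1\oplus\dots\oplus U_l$ is SMF.

\textup{(b)} Suppose a $K$-module $U$ contains two independent weight vectors whose weights $\nu,\nu'$ agree on some regular dominant element of the Cartan subalgebra. Then some $\La^kU$ contains two independent highest weight vectors whose weights differ by $\nu-\nu'$. In particular, an irreducible SMF module has no multiple weights.
\end{lemma}

\begin{proof}
Let $h$ be a dominant element of the Cartan subalgebra, with centralizer $L$. Let $E$ be an eigenspace of $h$ in a module $U$, let $F$ be the sum of the eigenspaces with larger eigenvalue, and let $\omega$ span $\La^{\dim F}F$. The map $v\mapsto\omega\wedge v$ embeds $\La^rE$ in $\La^{r+\dim F}U$ and shifts all weights by the same amount. It commutes with the positive root vectors of $L$. The other positive root vectors kill its image, because they kill $\omega$ and map $E$ into $F$. So it takes highest weight vectors for $L$ to highest weight vectors for $K$.

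For regular $h$ and $r=1$ this is (b). For (a), take the tensor product of these maps for the eigenspaces containing the $U_i$. The centre of $L$ acts on $\bigotimes_i\La^{r_i}U_i$ by scalars. Hence a multiplicity for $[L,L]$ is one for $L$, and it yields a multiplicity in some module \eqref{eq:graded}.
\end{proof}

We now come to the first source of multiplicities. Fix a Borel subgroup of $\SL(W)$ and an eigenvector $\xi_\lambda\in(S_\lambda W)^*$ for it. Identify $v\in S_\lambda W$ with the function $g\mapsto\langle v,g\xi_\lambda\rangle$ on $\SL(W)$. Then
\begin{equation}\label{eq:cartan}
S_\lambda W\cdot S_\mu W\subseteq S_{\lambda+\mu}W
\end{equation}
inside the integral domain $\CC[\SL(W)]$. For a connected semisimple subgroup $H\subseteq\SL(W)$, a product of highest weight vectors for $H$ is therefore again a highest weight vector. We shall consider ratios of such vectors, a device familiar from Vinberg and Kimel'fel'd \cite{VK}.

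\begin{lemma}\label{lem:product}
Suppose no column of $\lambda$ has the same length as a column of $\mu$. If $S_\lambda W$ and $S_\mu W$ contain isomorphic reducible $H$-submodules, then $S_{\lambda+\mu}W$ is not multiplicity-free for $H$.
\end{lemma}

\begin{proof}
Take independent highest weight vectors $x,y$ in the first submodule, and let $x',y'$ be their images in the second. Then $xy'$ and $x'y$ are highest weight vectors of equal weight in $S_{\lambda+\mu}W$. Suppose they are proportional, so that $x/y=c\,x'/y'$. The left side is invariant under right translation by the stabilizer of $\CC\xi_\lambda$, and the right side under that of $\CC\xi_\mu$. By hypothesis, every simple root belongs to the Levi factor of one of these two parabolic subgroups, so together they generate $\SL(W)$. Thus $x/y$ is constant, a contradiction.
\end{proof}

\section{Commuting operators}\label{sec:comm}

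Let $K_0$ be a simple group with Lie algebra $\lie k_0$. We call two irreducible $K_0$-modules $A,A'$ \emph{adjacent} if $A$ occurs in $\lie k_0\otimes A'$. This relation is symmetric, and it is our second source of multiplicities.

\begin{lemma}\label{lem:adj}
\textup{(a)} If $A,A'$ are adjacent and $X$ is any nontrivial $K_0$-module, then $X\otimes A$ and $X\otimes A'$ have a common constituent.

\textup{(b)} Two nonzero $\SL_n$-modules $S_\lambda\CC^n$ and $S_\mu\CC^n$ are adjacent if $\mu$ arises from $\lambda$ by moving one box to another row.
\end{lemma}

\begin{proof}
We have $\Hom_{K_0}(X\otimes A,X\otimes A')=\Hom_{K_0}(A,\End(X)\otimes A')$. Since $\lie k_0\subseteq\End(X)$, this gives (a). For the two modules in (b) and $X=\CC^n$, the left side is nonzero by Pieri's rule. As $\End(\CC^n)=\CC\oplus\lie{sl}_n$ and the two modules are not isomorphic, they are adjacent.
\end{proof}

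The following fact is well known; compare \cite{St2}.

\begin{lemma}\label{lem:three}
If a simple factor $K_0$ of $K$ acts nontrivially on each of $V_1,V_2,V_3$, then $V_1\otimes V_2\otimes V_3$ is not multiplicity-free.
\end{lemma}

\begin{proof}
Let $(x_a)$ be an orthonormal basis of $\lie k_0$ for the Killing form. The operators $\sum x_a\otimes x_a\otimes1$ and $\sum x_b\otimes1\otimes x_b$ commute with $K$. Their commutator $\sum[x_a,x_b]\otimes x_a\otimes x_b$ is nonzero, since $\lie k_0$ is not abelian and embeds in each $\End(V_i)$. But a multiplicity-free module has a commutative commutant.
\end{proof}

Finally we recall Howe's skew duality for the orthogonal group \cite[Theorem 4.3.4.1]{Ho}, which is a form of the first fundamental theorem of invariant theory. Put $\CC^{2k}=\CC^k\oplus\CC^{k*}$ and regard $\La(\CC^k\otimes\CC^n)$ as the spin module of the Clifford algebra of $\CC^{2k}\otimes\CC^n$. The theorem says that the commutant of $\OG_n$ is generated by the Lie algebra $\lie{so}_{2k}$, embedded by quadratic elements. Thus
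\begin{equation}\label{eq:howe}
\La(\CC^k\otimes\CC^n)=\bigoplus_\sigma M_\sigma\boxtimes\sigma ,
\end{equation}
where the $\sigma$ are distinct irreducible $\OG_n$-modules and the $M_\sigma$ are distinct irreducible $\lie{so}_{2k}$-modules. The Levi subalgebra $\lie{gl}_k$ acts in the natural way, up to a multiple of the trace. In particular, its centre records the exterior degree.

\begin{remark}\label{rem:odd}
For odd $n$ we have $\OG_n=\SO_n\times\{\pm1\}$, and $-1$ acts by a scalar on each space \eqref{eq:graded}. So for odd $n$ these spaces decompose in the same way whether we use $\OG_n$ or $\SO_n$.
\end{remark}

\section{Irreducible SMF modules}\label{sec:irr}

Together with Theorem~\ref{thm:howe}, the following statement is \cite[Theorem 4.1]{Pe}.

\begin{theorem}\label{thm:irr}
Let $V$ be an irreducible module on which at least two simple factors of $K$ act nontrivially. Then $V$ is SMF if and only if it is geometrically equivalent to one of
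\begin{gather*}
\SL_m\boxtimes\SL_n\ (m,n\ge2),\qquad \SL_n\boxtimes\Sp_4\ (n\ge2),\\
\SL_2\boxtimes\SO_n\ (n\ge3),\qquad \SL_3\boxtimes\SO_n\ (n\ge3\text{ odd}).
\end{gather*}
\end{theorem}

Necessity is proved in Appendix~\ref{app:irr}. Sufficiency follows from Remark~\ref{rem:odd} and the next two lemmas. The argument for the first is the one given in \cite{Pe}, where the idea is credited to a referee.

\begin{lemma}
The modules $\SL_m\boxtimes\SL_n$, $\SL_n\boxtimes\Sp_4$ and $\SL_3\boxtimes\OG_n$ are SMF.
\end{lemma}

\begin{proof}
The first is covered by \eqref{eq:cauchy}. Recall that irreducible modules restrict without multiplicity from $\Spin_6$ to $\Spin_5$ and from $\GL_4$ to $\GL_3$ \cite[Section 8.1]{GW}. Since $\Sp_4\subset\SL_4$ is $\Spin_5\subset\Spin_6$, the second module is covered by \eqref{eq:cauchy} too. Since $\lie{gl}_3\subset\lie{so}_6$ is a Levi subalgebra of type $A_2$ in $\lie{sl}_4$, the third is covered by \eqref{eq:howe}.
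\end{proof}

Adapting a term of \cite{Pe}, we call a module $E$ for $\SL_2\times H$ \emph{almost dual} if in each $\La^kE$ every $H$-isotypic component is irreducible for $\SL_2\times H$.

\begin{lemma}\label{lem:so4}
For every $n$, the module $\SL_2\boxtimes\OG_n$ is almost dual, the $\OG_n$-module $\CC^n\oplus\CC^n$ is SMF, and each $\La^k(\CC^2\otimes\CC^n)$ is multiplicity-free for $\SL_2\times\SO_n$.
\end{lemma}

\begin{proof}
Take $k=2$ in \eqref{eq:howe}. In $\lie{so}_4=\lie{sl}_2\oplus\lie{sl}_2$, the first ideal acts on $\CC^2$ and the weights of the second record the degree. Write $M_\sigma=S^a\boxtimes S^b$. In each degree the $\sigma$-isotypic component is $S^a\boxtimes\sigma$ or zero, which is the first claim. The second says that the weight spaces of $M_\sigma$ are lines, which is clear.

Each $\sigma$ is multiplicity-free for $\SO_n$, and it shares a constituent only with $\sigma\otimes\det$. Choose a unit vector $e\in\CC^4$ and an orthonormal basis $(f_i)$ of $\CC^n$. The invertible Clifford element $z=\prod_i(e\otimes f_i)$ transforms by $\det$ under $\OG_n$. Conjugation by $z$ acts on $\lie{so}_4$ as the reflection in $e$ does, so it interchanges the two ideals. Hence $M_{\sigma\otimes\det}=S^b\boxtimes S^a$. If $\sigma\otimes\det\not\simeq\sigma$, this differs from $M_\sigma$, so $a\ne b$. The third claim follows.
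\end{proof}

\section{Saturated reducible SMF modules}\label{sec:red}

We say that a simple factor of $K$ is \emph{shared} by two summands $V_i,V_j$ if it acts nontrivially on both. The saturated representation is \emph{indecomposable} if any two summands are joined by a chain in which neighbours share a factor. Every saturated representation is an outer direct sum of indecomposable ones, and it is SMF exactly when they all are.

\begin{theorem}\label{thm:red}
\textup{(a)} A reducible, saturated, indecomposable representation of a connected group is SMF if and only if, up to geometric equivalence and dualizing summands, it is one of the following. Here $X_n=\SO_n$ with $n\ge3$ odd.
\begin{itemize}
\item[(I)] $\SL_n\times\SL_m$ on $\CC^n\oplus(\CC^n\boxtimes\CC^m)$, with $n\ge2$ and $m\ge1$.
\item[(II)] $X_n$ on $\CC^n\oplus\CC^n$.
\item[(III)] $\SL_2$ on $S^1\oplus S^3$ or $S^1\oplus S^4$, and $\SL_3$ on $\CC^3\oplus S^2\CC^3$.
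\item[(IV)] $\SL_2\times H_1\times H_2$ on $E_1\oplus E_2$, where $E_i$ is a module for $\SL_2\times H_i$ and each $(H_i,E_i)$ is one of
\[(1,S^1),\quad(1,S^2),\quad(\SL_m,\CC^2\boxtimes\CC^m),\quad(X_m,\CC^2\boxtimes\CC^m).\]
\end{itemize}

\textup{(b)} These representations are also SMF with $X_n=\OG_n$ and $n$ arbitrary.
\end{theorem}

This is \cite[Theorem 5.7]{Pe} with the entries regrouped. In the labelling used there, (I) consists of $(\alpha)$ and $(\eta)$, (II) is $(\rho)$, and (III) consists of $(\delta),(\epsilon),(\gamma)$. Family (IV) adds $(\beta),(\kappa),(\vartheta),(\sigma)$ and the three diagrams with three simple factors.

\begin{proof}
Necessity is proved in Appendix~\ref{app:red}. Here we prove sufficiency and (b). By Remark~\ref{rem:odd} we may take $X_n=\OG_n$. Case (I) follows from \eqref{eq:cauchy} and Pieri's rule, and (II) is part of Lemma~\ref{lem:so4}.

In (III), by duality, it is enough to tensor the exterior powers of the second summand with the standard module. The only reducible powers are
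\begin{equation}\label{eq:small}
\begin{gathered}
\La^2S^3=S^4\oplus S^0,\qquad \La^2S^4\simeq\La^3S^4=S^6\oplus S^2,\\
\La^3S^2\CC^3=S_{411}\CC^3\oplus S_{33}\CC^3,
\end{gathered}
\end{equation}
and Pieri's rule produces no repetition.

In (IV) each $E_i$ is almost dual. For $S^1$ and $S^2$ all exterior powers are irreducible, and the other two cases follow from \eqref{eq:cauchy} and Lemma~\ref{lem:so4}. So every multiplicity space of $H_1\times H_2$ in $\La^rE_1\otimes\La^sE_2$ has the form $S^a\otimes S^b$, which is multiplicity-free.
\end{proof}

\appendix

\section{Completeness in the irreducible case}\label{app:irr}

Let $H\subseteq\SL(W)$ be connected, semisimple and irreducible. We call $W$ \emph{$d$-free} if $S_\lambda W$ is multiplicity-free for $H$ whenever $\lambda$ has at most $d$ columns. By \eqref{eq:cauchy}, this means that $\SL_d\boxtimes W$ is SMF. Hence the property passes to pieces, by Lemma~\ref{lem:levi}. Formula \eqref{eq:cauchy} also shows that
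\begin{equation}\label{eq:free}
U\boxtimes W\text{ is SMF}\quad\Longrightarrow\quad W\text{ is $(\dim U)$-free},
\end{equation}
which is the starting point in \cite{Pe} as well.

\begin{lemma}\label{lem:orth}
For $n\ge3$, the module $\SO_n$ is not $4$-free. If $n$ is even, it is not $3$-free.
\end{lemma}

\begin{proof}
The module $S^2W$ is reducible and isomorphic to its dual $S_{(2^{n-1})}W$. Lemma~\ref{lem:product} gives the first claim. For the second we pass to a piece and assume $n=4$. The reducible module $\lie{so}_4$ lies in both $\La^2W$ and $S_{211}W=\lie{sl}(W)$, so Lemma~\ref{lem:product} applies again.
\end{proof}

\begin{prop}\label{prop:twofree}
If $W$ is $2$-free, then $H$ is $\SL(W)$, $\SO(W)$ or $\Sp_4\subset\SL_4$.
\end{prop}

\begin{proof}
\emph{Self-dual modules.} Let $W\simeq W^*$ have dimension $n\ge5$. Then $\La^2W\simeq\La^{n-2}W$ and $2\neq n-2$, so $\La^2W$ is irreducible by Lemma~\ref{lem:product}. In particular the invariant form on $W$ is symmetric. The Lie algebra of $H$ is then a nonzero submodule of $\lie{so}(W)\simeq\La^2W$, whence $H=\SO(W)$.

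For $n\le4$, the only self-dual irreducible module not named in the proposition is $W=S^3$. In that case $S_{22}W\oplus\CC=S^2(\La^2W)=S^2(S^4\oplus S^0)$ contains $S^4$ twice, so $W$ is not $2$-free.

\emph{A consequence.} If $A\boxtimes S^q$ is $2$-free and $q\ge1$, then $\dim A\le2$. Indeed, $A\boxtimes(S^1\boxtimes S^q)$ is SMF. If $\dim A\geq3$, the self-dual module $S^1\boxtimes S^q$ would be $3$-free by \eqref{eq:free}. Its group is not simple, so it would be $\SO_4$, against Lemma~\ref{lem:orth}.

\emph{The module $W=S^2\CC^3$ is not $2$-free.} By \eqref{eq:small}, $\La^3W=A\oplus A^*$ with $A=S^3\CC^3$. Therefore
\[S_{222}W\oplus\lie{sl}(W)=S^2(\La^3W)=S^2A\oplus(A\otimes A^*)\oplus S^2A^*.\]
The $27$-dimensional module $S_{42}\CC^3$ occurs in each of the three terms on the right. It occurs at most once in $\lie{sl}(W)$, which has dimension $35$. So it is repeated in $S_{222}W$.

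\emph{The remaining modules.} Suppose $W\not\simeq W^*$. Then some simple factor of $H$ acts through a tensor factor which is not self-dual, and so has dimension at least $3$. By the consequence above there is no other simple factor. Thus $H$ has type $A_r$ $(r\ge2)$, $D_r$ $(r\ge5)$ or $E_6$.

By the self-dual case, the pieces of type $A_1$ are among $S^0,S^1,S^2$. Using the highest root, we see that the Dynkin labels $(a,b)$ of a piece of type $A_2$ satisfy $a+b\le2$. We have excluded $S^2\CC^3$, its dual, and the self-dual module $\lie{sl}_3$. Hence $a+b\le1$. All roots of $H$ are conjugate, so $W$ is minuscule.

If $H\ne\SL(W)$, it follows that $W$ is $\La^k\CC^N$ with $2\le k\le N-2$ and $N\ge5$, or a half-spin module, or a $27$-dimensional module of $E_6$. The last two have pieces of the first kind, of types $A_{r-1}$ and $A_5$ respectively. Up to duality, $\La^k\CC^N$ has the piece $\La^2\CC^5$, and this has the piece $\CC^3\boxtimes S^1$. That contradicts the consequence above.
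\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:irr}]
Write $V=U\boxtimes W$ with both factors nontrivial. By \eqref{eq:free}, Proposition~\ref{prop:twofree} applies to $U$ and to $W$. If one of the two groups is the full special linear group, Lemma~\ref{lem:orth} leaves just the modules of the theorem.

Suppose neither is. By Lemma~\ref{lem:orth}, the partner of an orthogonal factor has dimension at most $3$. So $V$ is $\SO_3\boxtimes\SO_3$ or $\Sp_4\boxtimes\Sp_4$. In both cases the adjoint module $\lie h$ occurs in $S_{211}W$, which is $W$ or $\lie{sl}(W)$ respectively. It also occurs in $S_{31}W$, by \eqref{eq:cartan}, because one of $S^2W$ and $\La^2W$ is $\lie h$ and the other contains an invariant. The partitions $(3,1)$ and $(2,1,1)$ are conjugate, so $\lie h\boxtimes\lie h$ occurs twice in $\La^4V$.
\end{proof}

\section{Completeness in the reducible case}\label{app:red}

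We first treat one simple group, then add the other factors, and finally bound the number of summands.

\begin{prop}\label{prop:pairs}
Let $K$ be simple and let $U_1\oplus U_2$ be SMF, with $U_1,U_2$ irreducible and nontrivial. Up to order, duals and geometric equivalence, this module is $\CC^n\oplus\CC^n$ for $\SL_n$, or $S^1\oplus S^2$, or belongs to \textup{(II)} or \textup{(III)}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:adj}, no exterior power of either $U_i$ contains a sum of two adjacent modules. Moreover, if $U_1\simeq U_2$, then every $\La^kU_1$ is irreducible, since $(A\oplus A')^{\otimes2}$ contains $A\otimes A'$ twice.

\emph{Rank one.} Let the module be $S^p\oplus S^q$ with $p\le q$. All cases with $q\le2$ are listed, so let $q\ge3$. Then $\La^2S^q\supseteq S^{2q-2}\oplus S^{2q-6}$. For $p\ge2$, both terms yield $S^{2q-6+p}$ when tensored with $S^p$. Hence $p=1$. If $q\ge5$, the weight $3q-6-2j$ of $\La^3S^q$ has multiplicity $1,1,2,3$ for $j=0,1,2,3$, as one sees by counting partitions of $j$. Then $\La^3S^q$ contains the adjacent modules $S^{3q-10}$ and $S^{3q-12}$. Hence $q\le4$.

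\emph{Rank two.} The $U_i$ have no multiple weights, by Lemma~\ref{lem:levi}(b). The irreducible modules of dimension $8$ for $A_2$, of dimensions $10,14,16$ for $B_2$, and of dimensions $14,27$ for $G_2$ do have one. A multiple weight persists when a dominant weight is added to the highest weight: multiply by a highest weight vector, as in \eqref{eq:cartan}. Up to duals this leaves $S^q\CC^3$ for $A_2$, the modules $\CC^4$ and $\CC^5$ for $B_2$, and $\CC^7$ for $G_2$.

For $G_2$ and $B_2$, the modules $\La^2\CC^7$ and $\La^2\CC^4=\CC\oplus\CC^5$ are reducible. This excludes $\CC^7\oplus\CC^7$ and $\CC^4\oplus\CC^4$. The product $\La^2\CC^4\otimes\La^2\CC^5$ contains $\La^2\CC^5\oplus\La^3\CC^5$, a sum of two isomorphic modules. This excludes $\CC^4\oplus\CC^5$ and leaves only $\CC^5\oplus\CC^5$.

For $A_2$, view $(S^q\CC^3)^{\otimes3}$ as the polynomials of degree $q$ in each of three triples $(x_i,y_i,z_i)$. Let $D$ be the determinant of the triples, $P=x_1x_2x_3$, and $[ij]=x_iy_j-x_jy_i$. For $q\ge3$, the polynomials
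\[P^{q-2}[12][13][23]\quad\text{and}\quad P^{q-3}D\,\bigl(x_1^2[23]^2+x_2^2[13]^2+x_3^2[12]^2\bigr)\]
are alternating highest weight vectors. Their weights $(3q-3,3,0)$ and $(3q-4,3,1)$ differ by moving a box. So $q\le2$ for both summands. They cannot both be $S^2\CC^3$, whose third exterior power is reducible.

\emph{Type $A_3$.} We claim that each $U_i$ is $\CC^4$ or its dual. Suppose $U_2$ is not. Then it has a weight $\nu$ with $\nu_1>\nu_2$ and $\nu_4>\nu_3$. Indeed, a permutation of the highest weight will do unless three of its coordinates are equal. In that case, after dualizing, $U_2=S^q\CC^4$ with $q\ge2$, and we take $\nu=(q-1,0,0,1)$.

Subtracting two orthogonal roots from $\nu$, we find that $\nu-\delta$ is a weight too, where $\delta=(1,-1,-1,1)$. Now $\delta$ vanishes on $\operatorname{diag}(3,1,-1,-3)$. By Lemma~\ref{lem:levi}(b), some $\La^sU_2$ has highest weights $\lambda$ and $\lambda-\delta$. If $U_1$ is $\CC^4$ or its dual, then
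\[\lambda+(0,1,1,0)=(\lambda-\delta)+(1,0,0,1)\]
occurs twice as a highest weight of $\La^2U_1\otimes\La^sU_2$, by Pieri's rule. (It is dominant, being the coordinatewise maximum of $\lambda$ and $\lambda-\delta$.) Otherwise some $\La^rU_1$ likewise has highest weights $\mu$ and $\mu-\delta$, and $\lambda+\mu-\delta$ occurs twice as a highest weight of $\La^rU_1\otimes\La^sU_2$. This proves the claim.

\emph{All other types.} Each $U_i$ has a nontrivial piece for every Levi subgroup that is not a torus. By Lemma~\ref{lem:levi}(a), all nontrivial pieces of type $A_3$ are therefore $\CC^4$ or its dual, and all those of type $B_2$ are $\CC^5$. We read this off in the usual coordinates for weights.
\begin{itemize}
\item In type $A_r$, any four coordinates of a weight form a weight of $\CC$, $\CC^4$ or $\CC^{4*}$. Applied to the first two and last two coordinates of the highest weight, this shows that $U_i$ is the standard module or its dual.
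\item In type $B_r$, the highest weight begins with $(1,0)$. So $U_i$ is the standard module.
\item In type $C_r$ $(r\ge3)$, any two coordinates of a weight form $(0,0)$ or $(\pm1,\pm1)$. So the highest weight is $(1,\dots,1)$. Subtracting $\varepsilon_2+\varepsilon_3$ gives a weight beginning with $(1,0)$, a contradiction.
\item In type $D_4$, the first three coordinates of the highest weight form a half-spin weight of $D_3=A_3$. So $U_1$ is a half-spin module. The same must hold after twisting $U_1\oplus U_2$ by any diagram automorphism, which triality makes impossible.
\end{itemize}
Every remaining diagram contains $C_3$ or $D_4$ and is excluded by Lemma~\ref{lem:levi}(a).
\end{proof}

Now let $K=K_0\times K'$, let $V_1\oplus V_2$ be SMF, and let the simple factor $K_0$ be shared by $V_1$ and $V_2$. Write $V_i=U_i\boxtimes W_i$ accordingly. By \eqref{eq:cauchy},
\begin{equation}\label{eq:peel}
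S_\lambda U_1\otimes S_\mu U_2\ \text{ is multiplicity-free if }\lambda_1\le\dim W_1\text{ and }\mu_1\le\dim W_2 .
\end{equation}
In particular, Proposition~\ref{prop:pairs} applies to $U_1\oplus U_2$.

\begin{lemma}\label{lem:shared}
Suppose that $\dim W_2\ge2$.
\begin{itemize}
\item[(a)] $K_0=\SL(U_2)$. We may thus write $U_2=\CC^n$.
\item[(b)] $U_1$ is $\CC^n$ or its dual, or else $n=2$ and $U_1=S^2$. If also $\dim W_1\ge2$, then $n=2$.
\item[(c)] The image $H$ of $K'$ in $\SL(W_2)$ is $\SL(W_2)$, or else $n=2$ and $H=\SO(W_2)$ with $\dim W_2$ odd.
\end{itemize}
\end{lemma}

\begin{proof}
The partition belonging to $\lie{sl}(U_2)$ has two columns. So by \eqref{eq:peel}, every $\La^rU_1\otimes\lie{sl}(U_2)$ is multiplicity-free.

(a) Suppose $\lie k_0\ne\lie{sl}(U_2)$. By Burnside's theorem, $\CC\oplus\lie k_0$ is not a subalgebra of the associative algebra $\End(U_2)$. Hence multiplication gives a nonzero map $\lie k_0\otimes\lie k_0\to\End(U_2)/(\CC\oplus\lie k_0)$. Thus $\lie{sl}(U_2)$ contains $\lie k_0\oplus A$ with $A$ adjacent to $\lie k_0$. By Lemma~\ref{lem:adj}, $U_1\otimes\lie{sl}(U_2)$ has a multiplicity, a contradiction.

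(b) For the first assertion we must exclude $U_1=S^3$, $S^4$ and $S^2\CC^3$ (or its dual). In each decomposition in \eqref{eq:small}, the two summands are adjacent to a common module, namely $S^2$, $S^4$ and $S_{42}\CC^3$ respectively. So tensoring with $\lie{sl}_n$ gives a multiplicity. If $\dim W_1\ge2$, then (a) applies to $U_1$ as well, and $\lie{sl}_n\otimes\lie{sl}_n$ is multiplicity-free by \eqref{eq:peel}. For $n\ge3$, however, it contains $\lie{sl}_n$ twice.

(c) Put $W=W_2$ and suppose $H\ne\SL(W)$. By \eqref{eq:free} and Proposition~\ref{prop:twofree}, $H$ is $\SO(W)$ or $\Sp_4$. We have
\[\La^3V_2=(S^3\CC^n\boxtimes\La^3W)\oplus(S_{21}\CC^n\boxtimes S_{21}W)\oplus(\La^3\CC^n\boxtimes S^3W).\]
The module $W$ occurs in $S_{21}W$. To see this, let $\beta$ be the invariant in $S^2W$ or $\La^2W$, and note that $\beta\otimes W$ is neither totally symmetric nor totally alternating. By Lemma~\ref{lem:adj}, $V_1\otimes\La^3V_2$ has a multiplicity as soon as $W$ also occurs in one of the two outer terms.

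If $\dim W=4$, it occurs in the first term. This excludes $\Sp_4$ and $\SO_4$, and hence, by passing to pieces, all even orthogonal groups. If $H=\SO(W)$ and $n\ge3$, it occurs in the last term. So $n=2$.
\end{proof}

\begin{lemma}\label{lem:one}
In an SMF module, at most one shared factor acts nontrivially on any given summand.
\end{lemma}

\begin{proof}
Suppose $V_2$ shares $K_0$ with $V_1$ and shares $K_1\ne K_0$ with $V_j$, where possibly $j=1$. Apply Lemma~\ref{lem:shared} to both factors. By (c) no third factor acts on $V_2$, and by (a) we get $V_2=\SL_n\boxtimes\SL_m$. Thus
\[\La^2V_2=(S^2\CC^n\boxtimes\La^2\CC^m)\oplus(\La^2\CC^n\boxtimes S^2\CC^m).\]
Let $X=V_1$ if $j=1$, and otherwise let $X$ be the highest constituent of $V_1\otimes V_j$. Then $X$ is irreducible, and both $K_0$ and $K_1$ act nontrivially on it. The symmetric and exterior squares of a standard module are adjacent. By Lemma~\ref{lem:adj}, applied to $K_0$ and to $K_1$, the two summands of $\La^2V_2$ acquire a common constituent when tensored with $X$. This is a multiplicity in one of the modules \eqref{eq:graded}.
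\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:red}]
By Lemma~\ref{lem:three}, a shared factor acts on exactly two summands. By Lemma~\ref{lem:one}, these two summands share nothing else, either with each other or with a third summand. Since $V$ is reducible and indecomposable, we conclude that
\[K=K_0\times H_1\times H_2,\qquad V=(U_1\boxtimes W_1)\oplus(U_2\boxtimes W_2),\]
where $K_0$ is simple and $H_i$ acts only on $W_i$.

If both $W_i$ are trivial, Proposition~\ref{prop:pairs} places $V$ on the list. If exactly one is nontrivial, Lemma~\ref{lem:shared} gives (I) for $n\ge3$ and (IV) for $n=2$. If both are nontrivial, the same lemma, applied to each summand, gives (IV).
\end{proof}

\end{document}
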